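# A short proof of the Li–Mochizuki classification of Toda solutions with isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Mochizuki classified the solutions of the Toda equation of an $r$-differential whose isolated singularities have multiple growth orders. We give a short, self-contained proof of their local and global theorems, using maximum principles and classical potential theory. The main observation is that the weights of a solution are the slopes of $r$ positive superharmonic functions on a half-plane whose sum is known. Upper bounds alone therefore determine the weights, and one scalar barrier prescribes them.

## 1. Introduction

### 1.1. The equation

Let $X$ be a connected Riemann surface, $D\subset X$ a finite set, and $Y=X\setminus D$. Let $q\not\equiv0$ be a holomorphic $r$-differential on $Y$, with $r\ge2$. Consider diagonal Hermitian metrics $h$ of determinant $1$ on $\bigoplus_{j=1}^rK_Y^{(r+1-2j)/2}$. In a local coordinate $z$, write $q=f\,dz^r$, $L=\partial_z\partial_{\bar z}$, and
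$$w_j=\log\bigl|(dz)^{(r+1-2j)/2}\bigr|_h^2,\qquad E_j=e^{w_{j+1}-w_j}\ \ (j<r),\qquad E_r=|f|^2e^{w_1-w_r}.$$
Indices are taken modulo $r$, and $\sum w_j=0$. The tensors $E_j|dz|^2$ do not depend on the coordinate. The conformal metrics $E_1,\dots,E_{r-1}$ determine $h$ and can be prescribed freely.

Let $\operatorname{Harm}(q)$ be the set of $h$ that solve the Toda equation
$$Lw_j=E_{j-1}-E_j. \tag{1}$$
These are the diagonal harmonic metrics of the cyclic Higgs bundle of $q$. A solution is *real* if $w_j+w_{r+1-j}=0$. It is *complete at infinity* if every path in $Y$ that tends to infinity in $X$ has infinite length for each of $E_1,\dots,E_{r-1}$. This condition is empty when $X$ is compact.

### 1.2. The singularities

Fix a coordinate $z$ centred at $P\in D$, and put
$$z=e^{-\zeta},\qquad \zeta=t+i\theta,\qquad q=F(\zeta)\,d\zeta^r .$$
We call $\theta$ a *direction*. An *exponent* is a finite sum $\mathfrak a=\sum_{\kappa>0}\alpha_\kappa e^{\kappa\zeta}$. If its leading term is $\alpha e^{\rho\zeta}$, put $\deg\mathfrak a=\rho$ and $k_{\mathfrak a}(\theta)=\operatorname{Re}(\alpha e^{i\rho\theta})$. Put $\deg0=0$.

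The following definitions are those of [LM1], written in the coordinate $\zeta$. The differential has *multiple growth orders* at $P$ if every direction $\theta_0$ has a half-strip $|\theta-\theta_0|<\delta$, $t\gg0$, on which
$$F=\sum_\nu e^{A_\nu}B_\nu,\qquad A_\nu=\mathfrak a_\nu+\lambda_\nu\zeta+n_\nu\log\zeta,\qquad B_\nu=\sum_l\beta_{\nu l}e^{i\tau_{\nu l}\zeta}+o(1). \tag{2}$$
The sums are finite and nonempty, the $\mathfrak a_\nu$ are distinct exponents, $\lambda_\nu\in\mathbb R$, and $n_\nu\in\mathbb Z_{\ge0}$. Each $B_\nu$ is holomorphic, with nonzero coefficients $\beta_{\nu l}$ and distinct real frequencies $\tau_{\nu l}$.

A direction $\theta_0$ is *regular* if (2) can be chosen with a single term, whose exponent $\mathfrak a$ is zero or satisfies $k_{\mathfrak a}(\theta_0)\ne0$. We call $\mathfrak a$ the exponent at $\theta_0$.

An open arc $I$ of directions is *special* if there are $\rho>0$ and $\alpha\neq0$ such that:

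- $I$ has length $\pi/\rho$, and $\operatorname{Re}(\alpha z^{-\rho})<0$ over $I$;
- the exponent at every regular direction in $I$ has leading term $\alpha z^{-\rho}=\alpha e^{\rho\zeta}$.

If $q$ is meromorphic at $P$, there are no special arcs, and $|F|\asymp|z|^{m}$ for an integer $m=m_P$. Let $D_{>0}$ be the set of such points with $m_P>0$. Put
$$\mathcal P=\Bigl\{a\in\mathbb R^r: a_1\ge\dots\ge a_r\ge a_1-1,\ \sum a_j=0\Bigr\},$$
$$\mathcal P_m=\Bigl\{b\in\mathbb R^r: b_1\ge\dots\ge b_r\ge b_1-m,\ \sum b_j=-\tfrac{r(r+1)}2\Bigr\}.$$

**Theorem (Li–Mochizuki).** *Suppose that $q$ has multiple growth orders at every point of $D$.*

**(a)** *Each $h\in\operatorname{Harm}(q)$ has a weight $a\in\mathcal P$ at each special arc $I$. It is characterized by*
$$\tfrac12w_j=-a_j\operatorname{Re}(\alpha z^{-\rho})+O(|z|^{-\rho+\epsilon})$$
*for some $\epsilon>0$, uniformly over compact subarcs of $I$. It also has a weight $b\in\mathcal P_{m_P}$ at each $P\in D_{>0}$, characterized by*
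$$\tfrac12w_j=-(b_j+j)\log|z|+O\bigl(\log\log(1/|z|)\bigr).$$

**(b)** *If two solutions have the same weights at $P\in D$ (there may be none), they are mutually bounded near $P$.*

**(c)** *The weights give a bijection*
$$\{h\in\operatorname{Harm}(q)\text{ complete at infinity}\}\longrightarrow\prod_{P\in D_{>0}}\mathcal P_{m_P}\times\prod_{I\text{ special}}\mathcal P .$$
*Real solutions correspond to the weights with $a_j+a_{r+1-j}=0$ and $b_j+b_{r+1-j}=-r-1$.*

This contains the local theorem [LM1, Theorems 1.9 and 6.1] and the global theorem [LM1, Theorems 1.10, 1.12 and 6.6]. For the local theorem, delete from $X$ all points of $D$ but one. Section 7 covers the extension to general cyclic Higgs bundles.

### 1.3. Earlier work and what is new

For meromorphic $q$ on a compact surface, the classification follows from the Kobayashi–Hitchin correspondences of Simpson [S] and Biquard–Boalch [BB]. The case $q=z^m dz^r$ on $\mathbb C^*$ was treated in that way by Mochizuki [Mo], and by PDE and isomonodromy methods by Guest, Its and Lin [GL, GIL]. Existence and uniqueness of the complete solution is due to Li and Mochizuki [LM2]. Miyatake [Mi] recently extended that result to subharmonic weights.

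To my knowledge, [LM1] contains the only previous proof of the full theorem. It uses:

- Donaldson's solution of the Dirichlet problem, and a Kobayashi–Hitchin correspondence on open surfaces developed for the purpose;
- Simpson's theory of tame harmonic bundles and Mochizuki's decoupling estimates;
- the model solutions of [Mo] and the complete solutions of [LM2];
- zero counting for exponential sums and Hayman's theorem on exceptional sets.

What is new here is the proof, which uses none of these results. It rests on three simplifications.

1. The weights come from the additivity of the slope of a positive superharmonic function. This treats $D_{>0}$ and special arcs together. It requires a lower bound for $|q|$ at only one point per scale, and none near the edges of a special sector.
2. Upper bounds on the $E_j$ determine the weights. A single exhaustion therefore produces all the weights, and completeness, without model solutions or gluing.
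3. In part (b), Jensen's formula and a normal family argument replace the analysis of the zeros of $q$.

Several ideas are retained from [LM1]: exhaustion by Dirichlet problems, the Phragmén–Lindelöf strategy for (b), and potential theory on a perturbed half-plane. Lemma 2 is a form of the Ahlfors-type estimate in [S]. The uniqueness argument in §6.2 is a condensed version of that in [LM1, LM2]. All of these are proved below.

### 1.4. Classical tools

Besides linear elliptic theory and basic facts on subharmonic functions, we use the following.

**Phragmén–Lindelöf** [Le, §7.3]. Let $v$ be continuous and subharmonic on a half-strip $t\ge t_0$, $\theta_1\le\theta\le\theta_2$, and bounded above on its boundary. If $v\le Ce^{\sigma t}$ with $\sigma(\theta_2-\theta_1)<\pi$, then $v$ is bounded above.

**Riesz–Herglotz** [AG]. For a superharmonic function $p\ge0$ on a half-plane $x>x_0$, define its *slope* by $\mu(p)=\inf p/(x-x_0)$. Then
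$$\mu(p+p')=\mu(p)+\mu(p').$$
Indeed, $p$ has the same slope as its greatest harmonic minorant $\hat p$. The map $p\mapsto\hat p$ is additive, and Herglotz's formula gives $\mu(\hat p)=\lim_{s\to+\infty}\hat p(s)/s$ along the real axis.

**Leray–Schauder** [GT, Theorem 11.3]. A continuous compact self-map $\mathcal T$ of a Banach space has a fixed point if the solutions of $u=s\mathcal Tu$, $0\le s\le1$, form a bounded set.

**Omori–Yau** [Y]. On a complete surface with curvature bounded below, a smooth function $\phi$ that is bounded below has a minimizing sequence along which $|\nabla\phi|\to0$ and $\liminf\Delta\phi\ge0$.

The positive constants $C$ and $\varepsilon$ may change from line to line.

## 2. Three lemmas on the Toda equation

Put $S=\sum E_j$. The definitions and (1) give
$$\prod E_j=|f|^2,\qquad L\log E_j=2E_j-E_{j-1}-E_{j+1}. \tag{3}$$
For $j=r$, the distribution $L\log E_r$ has in addition positive point masses at the zeros of $q$. Note that $\min_jE_j\le|f|^{2/r}\le S$.

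For two solutions $h,h'$, put $u=w-w'$ and $U=(\sum u_j^2)^{1/2}$. These do not depend on the coordinate. Mutual boundedness means that $U$ is bounded.

**Lemma 1.** *The function $U$ is subharmonic, and*
$$\tfrac12L(U^2)\ \ge\ u\cdot Lu=\sum_jE_j'\,(u_{j+1}-u_j)(e^{u_{j+1}-u_j}-1)\ \ge\ 0. \tag{4}$$
*At any point where $S,S'\le M$,*
$$U\le C\log(M^r/|f|^2),\qquad C=C(r). \tag{5}$$

*Proof.* The equality in (4) is summation by parts in (1), using $E_j=E_j'e^{u_{j+1}-u_j}$. By convexity,
$$L\sqrt{\varepsilon+U^2}\ge (u\cdot Lu)/\sqrt{\varepsilon+U^2}\ge0 .$$
Letting $\varepsilon\to0$ shows that $U$ is subharmonic.

If $S,S'\le M$, then (3) puts every $E_j$ and $E_j'$ in $[\,|f|^2M^{1-r},M\,]$. Hence $|u_{j+1}-u_j|\le\log(M^r/|f|^2)$. Since $\sum u_j=0$, (5) follows. ∎

**Lemma 2.** *Let $h$ be a solution, $g$ a conformal metric, $K>0$, and $v=S/g$. At any point where*
$$L\log g\le Kg,\qquad \min_jE_j\le Kg,\qquad v\ge2r^3K,$$
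*we have $L\log v\ge gv/(2r^3)$. In particular, such a point is not a local maximum of $v$.*

*Consequently, a solution on a closed coordinate disc of centre $z_0$ and radius $\delta$ satisfies*
$$S(z_0)\le C\Bigl(\delta^{-2}+\sup_{|z-z_0|\le\delta}|f|^{2/r}\Bigr),\qquad C=C(r). \tag{6}$$

*Proof.* Convexity of $y\mapsto\log\sum e^{y_j}$ and (3) give
$$S\,L\log S\ge\sum E_j\,L\log E_j=\sum(E_j-E_{j+1})^2$$
away from the zeros of $q$. The resulting inequality extends to the zeros by continuity.

At the given point, $\min E_j\le S/(2r)$ and $\max E_j\ge S/r$. Going round the cycle gives $\sum|E_j-E_{j+1}|\ge S/r$. By Cauchy–Schwarz, $L\log S\ge S/r^3$. Subtracting $L\log g\le Kg\le S/(2r^3)$ proves the first claim.

For (6), take $g=\delta^2(\delta^2-|z-z_0|^2)^{-2}$. Then $L\log g=2g$ and $g\ge\delta^{-2}$, so we may take $K=2+\delta^2\sup|f|^{2/r}$. The function $v$ vanishes on the boundary, so its maximum is at most $2r^3K$. Evaluate at $z_0$. ∎

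**Lemma 3.** *Let $h^0$ be any smooth diagonal metric of determinant $1$. On every relatively compact domain $\Omega\subset Y$ with nonempty smooth boundary, there is a solution equal to $h^0$ on $\partial\Omega$.*

*Moreover, any sequence of solutions on domains exhausting $Y$ has a subsequence converging locally smoothly to a solution on $Y$.*

*Proof.* Write $w=w^0+u$, with $\sum u_j=0$ and $u|_{\partial\Omega}=0$. Equation (1) becomes $Lu=\Phi(u)$, where $\sum\Phi_j=0$. The summation by parts in (4) gives $u\cdot(\Phi(u)-\Phi(0))\ge0$. If $Lu=s\Phi(u)$ with $0\le s\le1$, it follows that
$$L|u|^2\ge-2|\Phi(0)|\sup|u| .$$
The maximum principle gives $\sup|u|^2\le C\sup|u|$, so $u$ is bounded independently of $s$. Apply Leray–Schauder to $\mathcal T=L^{-1}\Phi$ on continuous functions with $\sum u_j=0$, where $L^{-1}$ is the Dirichlet inverse. The fixed point is smooth by elliptic regularity.

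For a sequence of solutions, (6) bounds $S$ locally uniformly, and hence bounds $Lw$. As in the proof of (5), $w$ is then uniformly bounded on each small circle that avoids the zeros of $q$. The maximum principle bounds $w$ inside the circle. Interior elliptic estimates and a diagonal argument finish the proof. ∎

## 3. The differential near a puncture

This section does not involve the Toda equation.

### 3.1. Directions

A nonzero exponent of degree $\rho$ satisfies
$$\operatorname{Re}\mathfrak a=e^{\rho t}\bigl(k_{\mathfrak a}(\theta)+O(e^{-\eta t})\bigr) \tag{7}$$
for some $\eta>0$, and the zeros of $k_{\mathfrak a}$ are simple.

Apply this to the exponents in (2) and to their differences. At each $\theta\ne\theta_0$ close to $\theta_0$, one exponent $\mathfrak a_\nu$ *dominates*, meaning that $k_{\mathfrak a_{\nu'}-\mathfrak a_\nu}(\theta)<0$ for all $\nu'\ne\nu$. Near $\theta$, the other terms can be absorbed into the $o(1)$ of $B_\nu$. So $\theta$ is regular, with exponent $\mathfrak a_\nu$. By compactness, only finitely many directions modulo $2\pi$ are not regular.

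Call a regular direction *growing* if its exponent $\mathfrak a$ is nonzero and $k_{\mathfrak a}>0$ there. This property is locally constant on the set of regular directions.

**Lemma 4.** *Let $\theta$ be regular, with one-term expression $F=e^AB$, and let $\delta>0$ be small. There is $\varepsilon>0$ such that, for every large $t$, we have $|B|\ge\varepsilon$ on some circle of centre $t+i\theta$ and radius less than $\delta$.*

*Proof.* Otherwise there are $t_n\to\infty$ such that every such circle about $t_n+i\theta$ contains a point where $|B|<1/n$. A subsequence of $B(t_n+\zeta)$ converges uniformly on $|\zeta-i\theta|\le\delta$ to a sum $\sum\beta_l'e^{i\tau_l\zeta}$ with $|\beta_l'|=|\beta_l|$. This entire function is not identically zero, so it has no zero on some circle about $i\theta$ of radius less than $\delta$. This is a contradiction. ∎

**Lemma 5.** *Suppose $q$ is not meromorphic at $P$. Every regular non-growing direction lies in an open arc $J$ such that:*

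1. *$J$ contains no growing direction, and the directions just beyond its endpoints are growing;*
2. *the exponents at all regular directions in $J$ have the same degree $\rho\ge0$;*
3. *either $\rho|J|<\pi$, or $J$ is special.*

*Proof.* Let $J\subset\mathbb R$ be the largest open interval about the given direction that contains no growing direction. Take (2) at any $\theta_0\in J$. Every nonzero $\mathfrak a_\nu$ satisfies $k_{\mathfrak a_\nu}(\theta_0)<0$. Otherwise $k_{\mathfrak a_\nu}$ would be positive at some nearby regular directions, and these would be growing.

Hence $|F|\le e^{Ct}$ near $\theta_0$. If $J=\mathbb R$, this makes $q$ meromorphic. So $|J|<2\pi$ by periodicity, and maximality gives (1).

Since all these $k_{\mathfrak a_\nu}$ are negative, the dominant exponents on both sides of $\theta_0$ have the least degree among the $\mathfrak a_\nu$. This proves (2).

Suppose $\rho>0$. The local formula
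$$k(\theta)=\max\{k_{\mathfrak a_\nu}(\theta):\deg\mathfrak a_\nu=\rho\}$$
gives $k_{\mathfrak a}(\theta)$ for the dominant exponent $\mathfrak a$. It therefore defines a continuous negative function on $J$.

If $\rho|J|\ge\pi$, choose an open interval $I\subset J$ of length $\pi/\rho$. For $\theta\in I$ and $t\in\mathbb R$, regard $e^{\rho t}k(\theta)$ as a function of $e^{\rho\zeta}$ on an open half-plane. It is locally a maximum of real linear functions, so it is convex. Being negative, it is constant on each line parallel to the boundary. By homogeneity it equals a single function $\operatorname{Re}(\alpha e^{\rho\zeta})$ that vanishes on the boundary. Thus $I$ is special. Finally, $k$ tends to $0$ at the ends of $I$ and is negative on $J$, so $I=J$. ∎

### 3.2. Tracts

To each point of $D_{>0}$ and each special arc we attach a locally biholomorphic map from a half-plane
$$H=\{\xi: x=\operatorname{Re}\xi\ge R\},\qquad R\ge1,$$
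onto a closed subset of $Y$, called a *tract*. It will satisfy
$$q=G(\xi)\,d\xi^r,\qquad |G|=e^{-x-\Lambda},\qquad \Lambda\ge0 . \tag{8}$$

At $P\in D_{>0}$, take $\xi=m\zeta-C$ with $C$ and $R$ large. Then $\Lambda$ is bounded. The tract is a punctured disc, to which $x$ and $|d\xi|^2$ descend.

**Lemma 6.** *Let $I$ be special, and put $W=-\alpha z^{-\rho}$. For $\gamma<1$ close to $1$ and $R$ large, the substitution $W=\xi+\xi^\gamma$ properly embeds $H$ in $Y$, inside the sector over $I$. Moreover:*

1. *property (8) holds;*
2. *over each compact subarc of $I$, the image contains all points with $|W|$ large, and there $\xi=W+O(|W|^\gamma)$;*
3. *for each large $s>0$ there is a point $\xi_s$ with $|\xi_s-s|<s/2$ and $\Lambda(\xi_s)\le Cs^\gamma$.*

*Proof.* The coordinate $W$ identifies the sector over $I$ with the part of the right half-plane near infinity. We first show that, for $\beta<1$ close to $1$,
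$$\log|F|\le-\operatorname{Re}W+C|W|^\beta\qquad\text{if }\operatorname{Re}W\ge|W|^\beta\text{ and }|W|\gg0 . \tag{9}$$
By compactness, it is enough to bound each term of (2) near each $\theta_0\in\bar I$. Put $\mathfrak b=\mathfrak a_\nu+W$. The modulus of the term is at most $\exp(-\operatorname{Re}W+\operatorname{Re}\mathfrak b+Ct)$, and $t=O(\log|W|)$.

If $\deg\mathfrak b<\rho$, then $\mathfrak b=O(|W|^\beta)$, as required.

Suppose $\deg\mathfrak b\ge\rho$. At $\theta\in I\setminus\{\theta_0\}$ near $\theta_0$, the dominant exponent $\mathfrak a$ has leading term $-W$. So $\mathfrak a_\nu-\mathfrak a$ has the same leading term as $\mathfrak b$, and $k_{\mathfrak b}(\theta)<0$. The zeros of $k_{\mathfrak b}$ are simple, and $\operatorname{Re}W/|W|$ vanishes on $\partial I$. Hence
$$k_{\mathfrak b}(\theta)\le-\varepsilon\operatorname{Re}W/|W|$$
on $I$ near $\theta_0$. In the region of (9), the right side is at most $-\varepsilon|W|^{\beta-1}$. By (7), $\operatorname{Re}\mathfrak b\le0$ there, provided $\rho(1-\beta)<\eta$. This proves (9).

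Next, apply Lemma 4 with small $\delta$ at a regular direction close to the midpoint of $I$. After increasing $\beta<1$ if necessary, we obtain for each large $s$ a point where
$$|W-s|<s/4,\qquad \log|F|\ge-\operatorname{Re}W-Cs^\beta . \tag{10}$$

Now fix $\gamma\in(\beta,1)$. The derivative of $\xi+\xi^\gamma$ has positive real part on the convex set $H$, so the map is injective. Also
$$|W|\sim|\xi|,\qquad \operatorname{Re}W\ge x+\cos(\pi\gamma/2)\,|\xi|^\gamma,\qquad |d\zeta/d\xi|\sim1/(\rho|\xi|).$$
For large $R$ the embedding is therefore proper, and (9) gives $|G|=|F|\,|d\zeta/d\xi|^r\le e^{-x}$. This is (1). Rouché's theorem on the disc $|\xi-W|\le2|W|^\gamma$ gives (2). The points in (10) then give (3). ∎

Two special arcs that meet have the same leading term, so they coincide. Their lengths are bounded below, because finitely many expressions (2) cover the circle. Hence there are finitely many tracts, and they are pairwise disjoint when $R$ is large.

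## 4. The weights: proof of (a)

On a tract, we compute $E_j$, $S$ and $L$ in the coordinate $\xi$. Let
$$\Sigma=\Bigl\{c\in\mathbb R^r:c_j\ge0,\ \sum c_j=1\Bigr\}.$$

**Proposition 7.** *For each solution and each tract, there is $c\in\Sigma$ such that, for $j<r$,*
$$\log E_j=-2c_jx+\begin{cases}O(\log x)&\text{at a point of }D_{>0},\\ O(|\xi|^\gamma)\ \text{ on each sector }|\arg\xi|\le\frac\pi2-\delta&\text{at a special arc.}\end{cases} \tag{11}$$
*Furthermore, suppose that $c'\in\Sigma$ satisfies*
$$\log E_j\le-2c_j'x+C\log x\qquad(x\ge2R,\ \ 1\le j\le r). \tag{12}$$
*Then $c=c'$.*

*Proof.* Apply (6) on discs of radius $x/2$. By (8), this gives $S\le Cx^{-2}$ for $x\ge2R$. Since $L\log x=-1/(4x^2)$, (3) shows that for large $K$ all $r$ functions
$$p_j=K\log x-\log E_j$$
are positive and superharmonic on $x>2R$. Define $c_j=\mu(p_j)/2$. By (3) and (8),
$$\sum p_j=2x+2\Lambda+rK\log x .$$
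The right side has slope $2$: it is at least $2x$, and $\Lambda$ is either bounded or $O(s^\gamma)$ at the points $\xi_s$. Additivity of slopes gives $c\in\Sigma$.

The remainders $\varphi_j=p_j-2c_j(x-2R)$ are nonnegative by the definition of slope. Each is therefore at most their sum:
$$0\le\varphi_j\le2\Lambda+C\log x .$$
This proves (11) when $\Lambda$ is bounded.

At a special arc, it gives $\varphi_j(\xi_s)=O(s^\gamma)$. For $j<r$ we also have $|L\varphi_j|\le Cx^{-2}$. So on any fixed relatively compact domain in the right half-plane, the nonnegative functions $\xi\mapsto\varphi_j(s\xi)$ have Laplacians bounded uniformly for large $s$. They thus differ by $O(1)$ from positive harmonic functions. Choose the domain to contain the disc $|\xi-1|\le\frac12$ and the arc $|\xi|=1$, $|\arg\xi|\le\frac\pi2-\delta$. Harnack's inequality carries the bound $O(s^\gamma)$ from $\xi_s/s$ to that arc. This proves (11).

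Finally, (12) gives $p_j+C\log x\ge2c_j'x$. Since $\mu(\log x)=0$, we get $c_j\ge c_j'$ for all $j$. Both vectors have sum $1$, so they are equal. ∎

The relations
$$c_j=a_j-a_{j+1},\qquad\text{respectively}\qquad mc_j=b_j-b_{j+1}\qquad(j<r)$$
identify $\Sigma$ with $\mathcal P$, respectively $\mathcal P_m$. In the coordinate $z$, the difference $w_{j+1}-w_j$ equals the left side of (11) plus $2\log|d\xi/dz|$. At a special arc it is therefore
$$-2c_j\operatorname{Re}W+O(|W|^\gamma),$$
and at a point of $D_{>0}$ it is
$$2(1-mc_j)t+O(\log t).$$
Together with $\sum w_j=0$, these formulas prove (a), with $\epsilon=(1-\gamma)\rho$.

## 5. Mutual boundedness: proof of (b)

Let $h,h'$ have the same weights at $P$. We work in the coordinate $\zeta$ and show that the subharmonic function $U$ is bounded as $t\to\infty$.

First suppose that $q$ is meromorphic at $P$. If $m\le0$, then (6) on unit discs gives $S,S'\le C|F|^{2/r}$, and (5) bounds $U$. If $m>0$, then $U=O(\log t)$ by (a). Apply the maximum principle to $U-\varepsilon t$ on the cylinder $t\ge t_0$ and let $\varepsilon\to0$. This gives
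$$U\le\max_{t=t_0}U. \tag{13}$$

Now suppose that $q$ is not meromorphic at $P$.

**Step 1: $U$ has finite order.** By (2), $\log|F|\le Ce^{\omega t}$ for some $\omega>0$. Then (6) and (5) give
$$U\le C_1e^{\omega t}-C_2\log|F|$$
with $C_1,C_2>0$. By Jensen's formula, $\int_0^{2\pi}\log|F|\,d\theta$ is a convex function of $t$, so it is at least $-Ct$. Hence $\int_0^{2\pi}U\,d\theta=O(e^{\omega t})$. Since $U\ge0$, the mean value inequality on unit discs gives $U=O(e^{\omega t})$.

This has the following consequence.

> $(*)$ Let $\sigma\ge0$. If $U=O(e^{\sigma t})$ along each regular direction in a closed interval with regular endpoints, then this bound holds uniformly over the interval.

To see this, cut along regular directions into half-strips of width less than $\pi/\max(\omega,\sigma)$. On a half-strip with midline $\theta_*$, apply Phragmén–Lindelöf to $U-Ce^{\sigma t}\cos\sigma(\theta-\theta_*)$ with $C$ large.

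**Step 2: regular directions.** Let $\theta$ be regular, with $F=e^AB$ and exponent of degree $\rho$. By the maximum principle, $U(t+i\theta)$ is at most the maximum of $U$ on the circle given by Lemma 4. On that circle, $|F|\ge\varepsilon|e^A|$.

Suppose $\theta$ is growing. Near this direction, $\operatorname{Re}A\ge\varepsilon e^{\rho t}$, and $A$ varies by $O(1)$ on discs of radius $e^{-\rho t}$. Applying (6) on these discs gives
$$S,S'\le C\bigl(e^{2\rho t}+|e^A|^{2/r}\bigr)\le C'|e^A|^{2/r}.$$
By (5), $U=O(1)$ on the circles, and hence along $\theta$.

Suppose $\theta$ is not growing. Near this direction $|F|\le e^{Ct}$, so (6) gives $S,S'\le e^{Ct}$. On the circles, $\log|F|\ge-C(t+e^{\rho t})$. By (5), $U=O(t+e^{\rho t})$ along $\theta$.

**Step 3: conclusion.** Let $J$ be an arc as in Lemma 5. There is $\sigma>0$ with $\sigma|J|<\pi$ such that $U=O(e^{\sigma t})$ along every regular direction in $J$:

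- if $\rho|J|<\pi$, take $\sigma$ slightly larger than $\rho$ and use Step 2;
- if $J$ is special, take $\sigma=\gamma\rho$ and use (a) with the equality of the weights.

Enlarge $J$ slightly to a closed interval $J'$ with growing endpoints and $\sigma|J'|<\pi$. By Step 2 and $(*)$, $U=O(e^{\sigma t})$ uniformly over $J'$, and $U$ is bounded along the two edges. By Phragmén–Lindelöf, $U$ is bounded over $J'$.

Thus $U$ is bounded along every regular direction. Applying $(*)$ with $\sigma=0$ to a full period proves (b). ∎

## 6. The bijection: proof of (c)

### 6.1. Existence

Prescribe a vector $c\in\Sigma$ for each tract. Assume for now that $Y$ is not compact.

If $X$ is not compact, remove a closed coordinate disc $Z$ from $X$. Let $g_0$ be the complete hyperbolic metric of $X\setminus Z$, normalized by $L\log g_0=2g_0$. Choose a compact set $N\subset X$ whose interior contains $Z$, $D$ and the tracts. If $X$ is compact, put $N=X$.

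Using a partition of unity, choose a smooth diagonal metric $h^0$ such that, for $j<r$,
$$E_j^0=x^{-2}(x^re^{-x})^{2c_j}\ \text{ on each tract},\qquad E_j^0=g_0\ \text{ outside }N.$$
On a tract, $\prod E_j^0=|G|^2\le e^{-2x}$, so $E_r^0\le x^{-2}(x^re^{-x})^{2c_r}$. Hence
$$S^0\le Cx^{-2},\qquad \log E_j^0\le-2c_jx+2r\log x\qquad(1\le j\le r). \tag{14}$$

Exhaust $Y$ by relatively compact smooth domains $\Omega_n$. Lemma 3 gives solutions $h^n$ on $\Omega_n$ equal to $h^0$ on $\partial\Omega_n$. After passing to a subsequence, they converge to some $h\in\operatorname{Harm}(q)$. The constants below do not depend on $n$.

**The weights.** Let $T$ be a tract. The metric $g=(x-R)^{-2}$ satisfies
$$L\log g=g/2,\qquad \min_jE_j^n\le e^{-2x/r}\le r^2g .$$
Consider $v=(x-R)^2S^n$ on the compact set $T\cap\overline{\Omega}_n$. It vanishes on $x=R$. It is bounded on $\partial\Omega_n$ by (14), and at any interior maximum by Lemma 2. Thus $S^n\le Cx^{-2}$ for $x\ge2R$.

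By (3), for a large constant $K\ge2r$, each function
$$\log E_j^n+2c_jx-K\log x\qquad(1\le j\le r)$$
is subharmonic on $\Omega_n\cap\{x>2R\}$. It is uniformly bounded above on $x=2R$ by the bound on $S^n$, and on $\partial\Omega_n$ by (14). The maximum principle bounds it above throughout. In the limit we obtain (12) with the prescribed vector. By Proposition 7, $h$ has the prescribed weights.

**Completeness.** Suppose $X$ is not compact, and fix $j<r$. By convergence, there is $\varepsilon\in(0,1)$ with $E_j^n/g_0\ge\varepsilon$ on $\partial N$ for large $n$. The ratio equals $1$ on $\partial\Omega_n\setminus N$. If it were smaller than $\varepsilon$ somewhere in $\Omega_n\setminus N$, then at its minimum (3) would give
$$0\le L\log(E_j^n/g_0)\le2E_j^n-2g_0<0 .$$
Hence $E_j\ge\varepsilon g_0$ outside $N$, and $h$ is complete at infinity.

**The case of compact $Y$.** Here $D=\emptyset$. Puncture $X$ at a point where $q\ne0$, so that $m=r$. Take the solution just constructed with $b_j=-j$, for which $w=O(\log t)$ in the coordinate $z$. By Lemma 3, a small unpunctured disc about the point carries a solution with the same boundary values. The argument for (13) shows that the two solutions agree. So the puncture is removable.

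### 6.2. Uniqueness

We use the following standard consequence of the Omori–Yau principle, which goes back to Cheng and Yau [CY].

**Lemma 8.** *Let $N\subset X$ be a nonempty compact neighbourhood of $D$. Let $g$ be a conformal metric on $Y$ that is complete at infinity and satisfies $L\log g\le2g$. Let $v\ge0$ be smooth on $X$, and let $M\ge\max_Nv$. If $Lv\ge\varepsilon gv^2$ wherever $v>M$, then $v\le M$.*

*Proof.* Alter $g$ inside $N$ to obtain a smooth complete metric on $X$. Its curvature is bounded below. The function $\phi=(1+v)^{-1/2}$ satisfies
$$(1+v)^{-2}\Delta v=6|\nabla\phi|^2-2\phi\,\Delta\phi .$$
Along an Omori–Yau sequence for $\phi$, the right side has upper limit at most $0$. If $\sup v>M$, the left side has positive lower limit. ∎

Let $h,h'$ be complete at infinity, with the same weights. By (b), $U$ is bounded near $D$, so it extends to a subharmonic function on $X$. We claim that it attains its maximum. This is clear if $X$ is compact.

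Otherwise, fix $N$ as in Lemma 8. Choose a smooth cutoff $\chi:X\to[0,1]$ that vanishes near $D$ and equals $1$ outside $N$. Fix $j<r$ and put $g=E_j$. By (3), $L\log g\le2g$.

Since $\min_lE_l\le g$, Lemma 2 applies to $v=S/g$. As $Lv\ge vL\log v$, Lemma 8 applies to $\chi v$ with $M$ large. It gives $S\le Cg$ outside $N$. It follows that
$$\min_lE_l'\le|f|^{2/r}\le S\le Cg$$
there, and the same two lemmas give $S'\le Cg$.

This holds for every $j<r$, and also with $h$ and $h'$ exchanged. So all the metrics $E_j,E_j'$ with $j<r$ are comparable outside $N$. In particular, $U$ is bounded. Outside $N$, (4) and $\sum u_j=0$ now give
$$L(U^2)\ge\varepsilon g\sum_{j<r}(u_{j+1}-u_j)^2\ge\varepsilon'gU^2\ge\varepsilon''gU^4 .$$
Lemma 8, with $v=\chi U^2$ and $M=\max_NU^2$, shows that $U$ attains its maximum in $N$. This proves the claim.

By the strong maximum principle, $U$ is constant. Then (4) forces $u_1=\dots=u_r$. Their sum is zero, so $h=h'$.

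### 6.3. Real solutions

The involution $w_j\mapsto-w_{r+1-j}$ exchanges $E_j$ and $E_{r-j}$ for $j<r$, and fixes $E_r$. It therefore preserves (1) and completeness at infinity. By (a), it acts on the weights by
$$a_j\mapsto-a_{r+1-j},\qquad b_j\mapsto-b_{r+1-j}-r-1 .$$
The bijection just established matches the fixed points on the two sides. This completes the proof of the Theorem. ∎

## 7. General cyclic Higgs bundles

The same proof gives the extension in [LM1, Proposition 1.14 and Theorem 1.15]. There one has line bundles $\mathcal L_j$ on $Y$, maps $\psi_j:\mathcal L_j\to\mathcal L_{j+1}\otimes K_Y$ whose product is $q$, and a prescribed flat metric on the determinant. The maps $\psi_1,\dots,\psi_{r-1}$ have finitely many zeros.

In local holomorphic frames $v_j$, put
$$w_j=\log|v_j|_h^2,\qquad E_j=|\psi_j|^2e^{w_{j+1}-w_j}.$$
Now $\sum w_j$ is a prescribed harmonic function, so differences of metrics still satisfy $\sum u_j=0$. Equation (1) is unchanged, and (3) holds away from the zeros of $q$. Hence Lemmas 1–3 hold with the same proofs.

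Choose the tracts and the punctured discs of §5 to avoid the zeros of $\psi_1\cdots\psi_{r-1}$, and choose $N$ to contain these zeros in its interior. In §6.2, let $\chi$ vanish near them as well. The proofs of Proposition 7, §5, §6.1 and §6.2 then apply without further change. So the solutions complete at infinity are parametrized by one copy of $\Sigma$ for each tract.

The frames used in [LM1] satisfy $\psi_jv_j=v_{j+1}\,dz/z$ for $j<r$, and $\sum\log|v_j|_h=\lambda t$ for a constant $\lambda$. In these frames, (11) reads
$$\log|v_j|_h=a_j\operatorname{Re}W+O(|W|^\gamma),\qquad\text{respectively}\qquad\log|v_j|_h=b_jt+O(\log t).$$
Here $a$ and $b$ are related to $c$ as in §4, with the normalization $\sum b_j=\lambda$. These are the weights of [LM1].

## References

[AG] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[BB] O. Biquard and P. Boalch, Wild non-abelian Hodge theory on curves, *Compos. Math.* 140 (2004), 179–204.

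[CY] S. Y. Cheng and S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, *Comm. Pure Appl. Math.* 28 (1975), 333–354.

[GIL] M. A. Guest, A. R. Its and C.-S. Lin, The tt\*-Toda equations of $A_n$ type, arXiv:2302.04597.

[GL] M. A. Guest and C.-S. Lin, Nonlinear PDE aspects of the tt\* equations of Cecotti and Vafa, *J. Reine Angew. Math.* 689 (2014), 1–32.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Le] B. Ya. Levin, *Lectures on Entire Functions*, American Mathematical Society, 1996.

[LM1] Q. Li and T. Mochizuki, Isolated singularities of Toda equations and cyclic Higgs bundles, arXiv:2010.06129.

[LM2] Q. Li and T. Mochizuki, Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces, *Int. Math. Res. Not.* 2025, no. 7; arXiv:2010.05401.

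[Mi] N. Miyatake, Complete solutions and subharmonic functions, arXiv:2610.23441.

[Mo] T. Mochizuki, Harmonic bundles and Toda lattices with opposite sign, arXiv:1301.1718.

[S] C. T. Simpson, Harmonic bundles on noncompact curves, *J. Amer. Math. Soc.* 3 (1990), 713–770.

[Y] S.-T. Yau, Harmonic functions on complete Riemannian manifolds, *Comm. Pure Appl. Math.* 28 (1975), 201–228.
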